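\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\pair}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The intersection theorem in $\F(M)$]{A short proof of the intersection theorem for Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, direct proof of the theorem of Aliaga, Perneck\'a, Petitjean and Proch\'azka that, in any complete metric space, an intersection of Lipschitz-free spaces over closed subsets is the Lipschitz-free space over the intersection of those subsets. The proof consists in showing that a certain maximal $1$-Lipschitz function is a distance function. It needs no reduction to bounded spaces and no ideal theory. Weaver's description of the weak$^*$ closed ideals of $\Lip_0(M)$, on which the original proof rests, follows as a corollary.
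\end{abstract}

\maketitle

\section{Introduction}

The Lipschitz-free space $\F(M)$ over a pointed metric space $M$ is the Banach space generated by the point evaluations on the Lipschitz functions that vanish at the base point; see \cite{GK,Weaver2}. Each subset of $M$ generates a subspace of $\F(M)$, and the \emph{intersection theorem} says that, for closed subsets of a complete space, this correspondence preserves arbitrary intersections. The theorem is what gives each element of $\F(M)$ a support. Supports have since become a standard tool, for instance in the study of the extreme points of the unit ball \cite{APPP,APS}.

The known proof has three stages. The first is Weaver's theorem that, for bounded and complete $M$, a weak$^*$ closed ideal of the algebra $\Lip_0(M)$ is determined by its common zeros (see \cite[Corollary 4.2.6]{Weaver1} or \cite[Chapter 7]{Weaver2}). Next, Aliaga and Perneck\'a \cite{AP} showed that the weak$^*$ closure of an ideal is an ideal, and deduced the intersection theorem for bounded $M$. Finally, Aliaga, Perneck\'a, Petitjean and Proch\'azka \cite[Theorem 2.1]{APPP} reduced the general case to the bounded one by means of multiplication operators. Another reduction to the bounded case was found by Albiac, Ansorena, C\'uth and Doucha \cite[Proposition 6.4]{AACD}. The recent survey \cite{Aliaga} omits the proof as ``a big detour'' and refers to \cite{AP,APPP}.

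In this note, one short argument replaces all three stages. Suppose that $\mu$ lies in the free space over each of the sets $K_i$, and let $K$ be their intersection. Among the nonnegative $1$-Lipschitz functions that vanish on $K$ and give $\mu$ a prescribed value, we take a maximal one. If it were not the distance to $K$, we could raise it near some point outside $K$ without changing the value of $\mu$. So $\mu$ takes the same value on all nonnegative $1$-Lipschitz functions vanishing on $K$, and that value must be $0$. The only auxiliary result is Ekeland's variational principle, whose proof we include.

The two devices in this argument are classical. Raising a maximal function by a small bump is Perron's method, as used by Ishii \cite{Ishii} for Hamilton--Jacobi equations; see \cite{LW} for a version in metric spaces. Using Ekeland's principle to bound a function from below by a distance is standard in the theory of error bounds \cite{AC} and in comparison principles for the metric eikonal equation \cite[Theorem 4.2]{LSZ}. What is new, as far as we know, is their application to the level sets of an element of $\F(M)$.

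The proof is in Section~\ref{sec:main}. In Section~\ref{sec:ideals} we reverse the original order of deduction and recover the theorem on ideals.

\subsection{Notation}

Throughout, $(M,d)$ is a metric space with base point $0$, and $d(x,A)=\inf\{d(x,y):y\in A\}$. We write $\Lip_0(M)$ for the Banach space of real Lipschitz functions on $M$ that vanish at $0$, normed by the Lipschitz constant $\|\cdot\|_L$ and ordered pointwise. Evaluation at $x\in M$ is denoted by $\delta(x)$, and $\F(M)$ is the closed span of $\delta(M)$ in $\Lip_0(M)^*$. For $K\subset M$, put
\[
\F_M(K)=\overline{\lspan}\,\delta(K),\qquad
\I_M(K)=\{f\in\Lip_0(M): f=0 \text{ on } K\},
\]
where $\lspan\varnothing=\{0\}$. As $\delta(0)=0$, neither space changes when the base point is added to $K$.

We use two basic facts about an element $\mu\in\F(M)$.
\begin{itemize}
\item[(F1)] $\mu\in\F_M(K)$ if and only if $\pair{\mu,f}=0$ for all $f\in\I_M(K)$.
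\item[(F2)] If a net $(f_\gamma)$ in the unit ball of $\Lip_0(M)$ converges pointwise to $f$, then $\pair{\mu,f_\gamma}\to\pair{\mu,f}$.
\end{itemize}
The first is the Hahn--Banach theorem together with the duality $\F(M)^*=\Lip_0(M)$ \cite[Chapter 3]{Weaver2}. The second is obvious for $\mu\in\lspan\delta(M)$ and passes to norm limits.

\section{The intersection theorem and supports}\label{sec:main}

We prove the result in its full generality.

\begin{theorem}[{\cite[Theorem 2.1]{APPP}}]\label{thm:main}
For every family $(K_i)_{i\in I}$ of closed subsets of a complete pointed metric space $M$,
\[
\bigcap_{i\in I}\F_M(K_i)=\F_M\Big(\bigcap_{i\in I}K_i\Big).
\]
\end{theorem}

Completeness enters through the following form of Ekeland's variational principle \cite{Ekeland}. The proof is the usual one.

\begin{lemma}\label{lem:ekeland}
Let $M$ be complete, let $g\colon M\to[0,\infty)$ be continuous, and let $x\in M$ and $\lambda>0$. Then there is $p\in M$ such that $\lambda d(x,p)\leq g(x)$ and
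\begin{equation}\label{eq:cone}
g(p)-\lambda d(y,p)\leq g(y)\quad\text{for all } y\in M.
\end{equation}
\end{lemma}

\begin{proof}
The set $S(z)=\{y\in M: g(y)+\lambda d(y,z)\leq g(z)\}$ is closed and contains $z$, and the triangle inequality gives $S(y)\subset S(z)$ for $y\in S(z)$. Starting from $x_0=x$, choose $x_{n+1}\in S(x_n)$ with $g(x_{n+1})\leq\inf_{S(x_n)}g+2^{-n}$. Every $y\in S(x_{n+1})$ then satisfies $\lambda d(y,x_{n+1})\leq g(x_{n+1})-g(y)\leq 2^{-n}$. Thus the nested closed sets $S(x_n)$ have diameters tending to $0$, and their intersection is a single point $p$. The first assertion follows from $p\in S(x)$, and \eqref{eq:cone} follows from $S(p)\subset\bigcap_n S(x_n)=\{p\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inclusion $\supset$ is trivial. For the other one, we may assume that every $K_i$ contains $0$. Fix $\mu\in\bigcap_i\F_M(K_i)$ and put
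\[
K=\bigcap_{i\in I}K_i,\qquad \rho=d(\cdot,K),\qquad
P=\{f\in\I_M(K): f\geq 0,\ \|f\|_L\leq 1\}.
\]
Note that $\rho$ is the largest element of $P$. We will show that
\begin{equation}\label{eq:constant}
\pair{\mu,f}=\pair{\mu,\rho}\quad\text{for every } f\in P.
\end{equation}
Since $0\in P$, this means that $\mu$ vanishes on $P$. Splitting functions into positive and negative parts shows that $P$ spans $\I_M(K)$, so $\mu\in\F_M(K)$ by (F1).

Fix $f\in P$ and let $Q=\{g\in P:\pair{\mu,g}=\pair{\mu,f}\}$. A nonempty chain in $Q$ is an increasing net bounded by $\rho$, so it converges pointwise to its supremum, which belongs to $Q$ by (F2). By Zorn's lemma, $Q$ has a maximal element $g$. To obtain \eqref{eq:constant}, it suffices to prove that $g=\rho$.

Suppose not. Then $g(x)<\lambda\rho(x)$ for some $x\in M$ and $\lambda\in(0,1)$. The point $p$ given by Lemma~\ref{lem:ekeland} satisfies $d(x,p)<\rho(x)$, so $p\notin K$. Hence $r=d(p,K_i)>0$ for some $i\in I$. Define a $1$-Lipschitz function $h\geq g$ by
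\[
h(y)=\max\{g(y),\ g(p)+(1-\lambda)r-d(y,p)\}.
\]
If $y\in K_i$, then $r\leq d(y,p)$, and \eqref{eq:cone} gives
\[
g(p)+(1-\lambda)r-d(y,p)\leq g(p)-\lambda d(y,p)\leq g(y).
\]
So $h=g$ on $K_i$. This implies that $h\in P$, because $K\subset K_i$, and that $\pair{\mu,h}=\pair{\mu,g}$, because $\mu\in\F_M(K_i)$. Thus $h\in Q$. But $h\geq g$ and $h(p)>g(p)$, contradicting the maximality of $g$.
\end{proof}

Following \cite{AP,APPP}, define the \emph{support} $\supp(\mu)$ of $\mu\in\F(M)$ by intersecting all the closed sets $K$ with $\mu\in\F_M(K)$. Theorem~\ref{thm:main}, applied to this family, shows that it has a smallest member:

\begin{corollary}[\cite{APPP}]
If $M$ is complete, then $\mu\in\F_M(\supp(\mu))$ for every $\mu\in\F(M)$.
\end{corollary}

\begin{remark}
It is well known that completeness cannot be dropped. If $(x_n)$ is a Cauchy sequence with no limit in $M$, then the sets $K_n=\{x_k:k\geq n\}$ are closed and have empty intersection. Yet $\lim_n\delta(x_n)$ lies in every $\F_M(K_n)$ and has norm $\lim_n d(x_n,0)>0$.
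\end{remark}

\section{Application to ideal structure}\label{sec:ideals}

When $M$ is bounded, $\Lip_0(M)$ is an algebra under pointwise multiplication. The \emph{hull} of an ideal is the set of common zeros of its elements. The next statement is \cite[Proposition 3.2]{AP}, and for weak$^*$ closed ideals it is Weaver's theorem. It was the key input to the original proof of Theorem~\ref{thm:main}, and we can now derive it from that theorem.

\begin{corollary}
Let $M$ be bounded and complete, and let $Y$ be an ideal of $\Lip_0(M)$ with hull $H$. Then the weak$^*$ closure of $Y$ is $\I_M(H)$.
\end{corollary}

\begin{proof}
For $u\in Y$ and $c>0$, let $K_{u,c}=\{x\in M:|u(x)|\leq c\}$. These sets are closed and their intersection is $H$. The function $v=u/\max\{u^2,c^2\}$ is bounded and Lipschitz, and $uv=1$ outside $K_{u,c}$. So every $f\in\I_M(K_{u,c})$ can be written as $f=u\cdot(fv)$ with $fv\in\Lip_0(M)$, and therefore belongs to $Y$.

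By (F1), any $\mu\in\F(M)$ that annihilates $Y$ lies in every $\F_M(K_{u,c})$. By Theorem~\ref{thm:main} it lies in $\F_M(H)$, so it annihilates $\I_M(H)$. The Hahn--Banach theorem now shows that $\I_M(H)$ is contained in the weak$^*$ closure of $Y$. The reverse inclusion holds because $\I_M(H)$ is weak$^*$ closed and contains $Y$.
\end{proof}

\end{document}
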